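\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\g}{{\rm g}}
\newcommand{\h}{{\rm h}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\prtl}{\partial}
\newcommand{\veps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\boldsymbol{\varphi}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title[Restriction bounds for low regularity metrics]{A short proof of the restriction bounds for spectral clusters of low regularity metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Blair's $L^q$ estimates for spectral clusters restricted to a submanifold, when the metric is Lipschitz or $C^{1,\alpha}$. For a general submanifold they are deduced from one fixed time inequality, which follows from Gronwall's lemma and Cauchy--Schwarz in phase space. Neither stationary phase nor the Cotlar--Stein lemma is used, and the admissibility conditions of the original theorem are not needed. For a curved hypersurface, a commutator argument in the normal variable gives the exponent $1/6$ of the smooth theory for every $\alpha>0$, with no loss.
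\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth closed manifold $M$ of dimension $n\geq 2$ with a Riemannian metric $\g$ of class $C^{1,\alpha}$, $0\leq\alpha\leq 1$, where $C^{1,0}$ means Lipschitz. The quadratic form $\int_M|df|_\g^2$ on $H^1(M)$ defines the Laplace--Beltrami operator $\Delta_\g\leq 0$, whose spectrum is discrete. We write $\Pi_\la$ for the spectral projection of $\sqrt{-\Delta_\g}$ onto $[\la,\la+1]$, and call the elements of its range spectral clusters. Our subject is the size of their restrictions to a smooth, compact, embedded submanifold $P$ of dimension $1\leq k\leq n-1$, possibly with boundary.

The sharp $L^q(M)$ bounds for clusters are due to Sogge \cite{So} for smooth metrics and to Smith \cite{Sm1} for $C^{1,1}$ metrics. They can fail when $\alpha<1$ \cite{SS1}. Smith \cite{Sm2} obtained substitutes by working at the length scale $\la^{-\sigma}$, where
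\[
\sigma=\frac{1-\alpha}{3+\alpha}.
\]

For smooth metrics, Burq--G\'erard--Tzvetkov \cite{BGT} and Hu \cite{Hu} proved that $\|\Pi_\la f\|_{L^q(P)}\leq C\la^\delta\|f\|_{L^2(M)}$ for $2\leq q\leq\infty$, with
\begin{equation}\label{delta}
\delta=\begin{cases}
\frac{n-1}{4}-\frac{n-2}{2q}&\text{if $k=n-1$ and $q\leq\frac{2n}{n-1}$},\\[2pt]
\frac{n-1}{2}-\frac kq&\text{otherwise},
\end{cases}
\end{equation}
and with a logarithmic correction at $(k,q)=(n-2,2)$. Tacy \cite{Tac1} gave a semiclassical version. On a hypersurface with definite second fundamental form, the exponent at $q=2$ drops from $1/4$ to $1/6$; see \cite{Tat1,BGT,Hu,HT}.

Blair \cite{Bl} extended both results to $C^{1,\alpha}$ metrics. The purpose of this paper is to give simpler proofs of his two theorems. Each is obtained in a stronger form. The first is \cite[Theorem 1.1]{Bl}, without its admissibility conditions.

\begin{theorem}\label{thm:general}
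Let $\g\in C^{1,\alpha}$ with $0\leq\alpha\leq1$, let $\la\geq2$ and $2\leq q\leq\infty$, and define $\delta$ by \eqref{delta}. If $k=n-1$ and $q\leq\frac{2n}{n-1}$, then
\begin{equation}\label{small}
\|\Pi_\la f\|_{L^q(P)}\leq C\la^{\delta(1+\sigma)}\|f\|_{L^2(M)}.
\end{equation}
In all other cases
\begin{equation}\label{large}
\|\Pi_\la f\|_{L^q(P)}\leq C\la^{\delta+\frac\sigma q}\|f\|_{L^2(M)},
\end{equation}
with an additional factor $(\log\la)^{1/2}$ if $(k,q)=(n-2,2)$.
\end{theorem}

If $\alpha>0$, the Levi-Civita connection has continuous coefficients. A hypersurface with unit normal $N$ then has a second fundamental form $\II(X,Y)=\langle\nabla_XY,N\rangle_\g$. As in \cite{Bl}, it is called \emph{curved} if $\II$ is negative definite for a suitable choice of $N$. In \cite[Theorem 1.2]{Bl} the next bound has the exponent $\frac16+\frac\sigma2$.

\begin{theorem}\label{thm:curved}
Let $\g\in C^{1,\alpha}$ with $0<\alpha\leq1$, and let $P$ be a curved hypersurface. Then for $\la\geq1$,
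\[
\|\Pi_\la f\|_{L^2(P)}\leq C\la^{\frac16}\|f\|_{L^2(M)}.
\]
Interpolation with the case $q=\frac{2n}{n-1}$ of \eqref{small} therefore improves \eqref{small} for all $2\leq q<\frac{2n}{n-1}$.
\end{theorem}

The proofs in \cite{Bl} go through square function estimates for the wave equation and a wave packet parametrix at a fixed scale. They use the oscillatory kernel estimates of \cite{Sm1,SS2}, an angular decomposition, and the Cotlar--Stein lemma. The curved case needs a further refinement of those kernel estimates. None of these steps occurs below.

For Theorem \ref{thm:general} we treat one coordinate as time, as in \cite{KT,KTZ,Tac1}, and use the time intervals of \cite{Tat2,Sm2}. The main point is Proposition \ref{prop:disp}, a bound for the propagator $U(t,s)$ from $L^1_zL^2_y$ to $L^\infty_zL^2_y$, for an arbitrary splitting $(y,z)$ of the space variables. It contains both the usual dispersive estimate and the $L^2$ trace estimate, which is proved by almost orthogonality in \cite{Bl} and by stationary phase in \cite{Tac1}. If wave packets are taken at the scale adapted to $|t-s|$, only the absolute values of their coefficients matter. The estimate then reduces to Cauchy--Schwarz, because the final position of a ray is a monotone function of its initial momentum.

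This choice of scale and the transport of wave packets (Lemma \ref{lem:transport}) are due to Koch and Tataru \cite{KT}. We include a proof of the lemma, in the manner of Kato--Kobayashi--Ito \cite{KKI}. Schur tests in phase space are familiar in time-frequency analysis \cite{CNR}, and Wang--Zhang \cite{WZ} recently applied a phase space representation to the smooth problem in codimension two. The contribution here is the use of these tools to get the rough trace estimate directly.

Theorem \ref{thm:curved} needs no wave packets. We decompose dyadically in the normal frequency and use two commutator identities. This follows the plan of Tacy's treatment of the smooth case \cite{Tac2}. What is new is a choice of coordinates and density that makes the whole coefficient matrix monotone in the normal variable. Only multipliers in that variable are then needed, and $C^{1,\alpha}$ regularity costs nothing.

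\subsection*{Notation}
We write $X\lesssim Y$ if $X\leq CY$ with $C$ independent of $\la$ and $f$. Also $D=-i\prtl$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $B_r(x)$ is a Euclidean ball, centered at $0$ if $x$ is omitted. Unlabeled norms are $L^2$ norms or operator norms on $L^2$. For a symbol $c(x,\xi)$, the left and Weyl quantizations are $c(x,D)$ and $c^w$. Their basic properties are in \cite[Chapter 4]{Zw}.

\subsection*{Remark on admissibility conditions}
In \cite{Bl}, \eqref{large} is stated for $\delta+\sigma/q<1+\alpha$, with equality allowed if $\alpha=0,1$. This condition is used to take traces of high frequency errors. We avoid it by replacing point values with $L^2$ averages over balls of radius $\la^{-1}$. This is done through the familiar harmonic extension of a sum of eigenfunctions (see e.g.\ \cite{JL}).

\subsection*{Remark on optimality}
Blair observed that the examples of \cite{SS1} saturate \eqref{small}. The exponent $1/6$ is already sharp for smooth metrics \cite{BGT}. By \cite{WZ}, the factor $(\log\la)^{1/2}$ cannot be replaced by any prescribed function of smaller order, even for smooth $\g$ and $P$.

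\section{Microlocal reductions}\label{sec:reductions}

In this section Theorem \ref{thm:general} is reduced to an estimate for a unitary propagator, Proposition \ref{prop:strich}.

We use the De Giorgi--Moser theorem in the following form \cite[Theorems 8.17 and 8.22]{GT}. Let $F\in H^1(B_r)$, $B_r\subset\RR^{n+1}$, solve $\sum\prtl_i(c^{ij}\prtl_jF)=0$ with real, bounded, uniformly elliptic coefficients. Then $F$ is continuous, and
\begin{equation}\label{moser}
|F(0)|^2\lesssim r^{-n-1}\int_{B_r}|F|^2.
\end{equation}
If $f$ is a cluster, then $f_s=\cosh(s\sqrt{-\Delta_\g})f$ solves such an equation in the variables $(s,x)$, namely $\sqrt{\det\g}\,(\prtl_s^2+\Delta_\g)f_s=0$. In particular, clusters are continuous. Both theorems are thus trivial for bounded $\la$, and we take $\la$ large. We also assume $f=\Pi_\la f$ and $\|f\|\lesssim1$, so that
\begin{equation}\label{cluster}
\|df\|+\|(\Delta_\g+\la^2)f\|\lesssim\la.
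\end{equation}

By compactness it suffices to work near one point of $P$. Take it as the origin of a chart in which $P\subset\RR^k\times\{0\}$ and $\g^{ij}(0)=\delta^{ij}$. Let $\veps>0$ be a small constant depending only on $n$. For $r_0$ small, we can extend $\g^{ij}$ from $B_{3r_0}$ to $\RR^n$, with finite $C^{1,\alpha}$ norm and $|\g^{ij}-\delta^{ij}|\leq\veps$. Take $\psi\in C_c^\infty(B_{3r_0})$ equal to $1$ on $B_{2r_0}$, and set
\[
u(x)=\la^{-\frac n2}(\psi f)(x/\la),\qquad G^{ij}(x)=\g^{ij}(x/\la),\qquad L=\sum D_iG^{ij}D_j-1.
\]
By \eqref{cluster} and the product rule,
\begin{equation}\label{quasi}
\|u\|_{H^1}\lesssim1,\qquad\|Lu\|\lesssim\la^{-1},\qquad|\nabla G|\lesssim\la^{-1}.
\end{equation}

For $w\in\RR^k$ put $\bar w=(w,0)$. Let $[u]_q$ be the norm of $w\mapsto\|u\|_{L^2(B_1(\bar w))}$ in $L^q(|w|\leq r_0\la)$. Then
\begin{equation}\label{thick}
[u]_q\lesssim\|u\|,\qquad [u]_q\lesssim\sup_{z\in\RR^{n-k}}\|u(\cdot,z)\|_{L^q(|w|\leq r_0\la+1)}.
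\end{equation}
The first bound is clear for $q=2,\infty$, hence for all $q$. The second is Minkowski's inequality. We shall prove that
\begin{equation}\label{goal}
[u]_q\lesssim\la^{-\frac12+\frac\sigma q}A_q,
\end{equation}
where, with $\Lambda=\la^{1-\sigma}$,
\[
A_q=\begin{cases}
\Lambda^{\frac n{2q}-\frac{n-1}4}&\text{if $k=n-1$ and $q\leq\frac{2n}{n-1}$},\\
(\log\Lambda)^{1/2}&\text{if $(k,q)=(n-2,2)$},\\
1&\text{otherwise}.
\end{cases}
\]
This implies Theorem \ref{thm:general}. Indeed, for $|s|\leq\la^{-1}$ the function $f_s$ is again a cluster with $\|f_s\|\lesssim1$. If $u_s$ is formed from $f_s$ as above, then \eqref{moser} gives
\[
|f(\bar w)|^2\lesssim\la^{n+1}\int_{|s|\leq1/\la}\|u_s\|^2_{L^2(B_1(\la\bar w))}\,ds,\qquad|w|\leq r_0.
\]
Taking the $L^{q/2}$ norm in $w$ and applying \eqref{goal} to $u_s$, we get
\[
\|f(\bar w)\|_{L^q(|w|\leq r_0)}\lesssim\la^{\frac{n-1}2-\frac kq+\frac\sigma q}A_q.
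\]
This is \eqref{small} or \eqref{large}, according to the case.

To prove \eqref{goal} we factor the symbol $p(x,\xi)=\sum G^{ij}(x)\xi_i\xi_j-1$.

\begin{lemma}\label{lem:factor}
If $|\prtl_\xi^\beta e(x,\xi)|\leq C_\beta\langle\xi\rangle^{-2-|\beta|}$ for all $\beta$, then $\|(ep)(x,D)u\|\lesssim\la^{-1}$.
\end{lemma}

\begin{proof}
Let $e_i=\xi_ie$. These symbols and $e$ have order at most $-1$ in $\xi$. Their kernels are therefore $O(|x-x'|^{1-n}\langle x-x'\rangle^{-3})$ \cite[Chapter VI, \S4]{St}; no regularity in $x$ is needed for this. Schur's test gives $\|e(x,D)\|\lesssim1$ and $\|[e_i(x,D),G^{ij}]\|\lesssim\la^{-1}$. Now apply \eqref{quasi} to the identity
\[
(ep)(x,D)u=e(x,D)Lu-\sum[e_i(x,D),G^{ij}]D_ju.\qedhere
\]
\end{proof}

Fix $\kappa,\kappa'$ with $(1-1/n)^{1/2}<\kappa<\kappa'<1$. There are $2n$ functions $\chi_{j,\pm}\in C_c^\infty(\RR^n)$ with sum $1$ near the unit sphere, such that on the support of $\chi_{j,\pm}$ we have $\pm\xi_j>0$ and $\sum_{i\neq j}\xi_i^2<\kappa^2$. For small $\veps$, the lemma applies to $e=(1-\sum\chi_{j,\pm})/p$ and gives
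\[
\Big\|u-\sum\chi_{j,\pm}(D)u\Big\|\lesssim\la^{-1}.
\]
By \eqref{thick} this difference satisfies \eqref{goal}. After a reflection, it remains to treat $v=\chi(D)u$ with $\chi=\chi_{j,+}$.

Rename $(x_j,\xi_j)$ as $(t,\tau)$. From now on $x,\xi\in\RR^d$, $d=n-1$, denote the remaining variables. For $|\xi|\leq\kappa'$ and small $\veps$,
\[
p=G^{jj}(\tau+a_+)(\tau+a_-),
\]
where $a_\pm$ are real smooth functions of $(G,\xi)$, equal to $\mp\sqrt{1-|\xi|^2}$ when $G=I$. We extend $a_+$ to a convex function of $\xi\in\RR^d$ as follows. Let $a_0(\xi)$ be a smooth convex function of $|\xi|^2$ which equals $-\sqrt{1-|\xi|^2}$ for $|\xi|\leq\kappa'$ and is affine in $|\xi|^2$ for large $\xi$. Its Hessian is at least $I$. Take a real $\chi_0\in C_c^\infty(B_{\kappa'})$ equal to $1$ on $B_\kappa$, and put
\[
b(t,x,\xi)=\chi_0(\xi)(a_+-a_0).
\]
We now fix $\veps$ so small that $d_\xi^2(a_0+b)\geq\frac12I$, and $a_-\gtrsim1$ for $|\xi|\leq\kappa'$. Lemma \ref{lem:factor} with $e=\chi/(G^{jj}(\tau+a_-))$ gives
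\[
\|(D_t+a_0(D_x)+b(t,x,D_x))v\|\lesssim\la^{-1}.
\]

For a symbol $c$ supported in $|\xi|\leq1$, let $\check c$ be its inverse Fourier transform in $\xi$. The kernels of $c(x,D)$ and $c^w$ are $\check c(x,x-x')$ and $\check c(\frac{x+x'}2,x-x')$. By Schur's test,
\begin{equation}\label{schur}
\|c^w\|\lesssim\max_{|\beta|\leq d+2}\|\prtl_\xi^\beta c\|_{L^\infty},\qquad
\|c^w-c(x,D)\|\lesssim\max_{|\beta|\leq d+2}\|\nabla_x\prtl_\xi^\beta c\|_{L^\infty}.
\end{equation}
Hence $F=(D_t+a_0(D_x)+b^w)v$ also satisfies $\|F\|\lesssim\la^{-1}$. Since $a_0(D_x)+b^w$ is self-adjoint, $|\prtl_t\|v(t)\|^2|\leq2\|v(t)\|\|F(t)\|$, and so
\begin{equation}\label{flux}
\sup_t\|v(t)\|_{L^2(\RR^d)}\lesssim\la^{-\frac12}.
\end{equation}

If $j>k$, each plane $\RR^k\times\{z\}$ lies in a time slice. As $v$ has bounded frequencies, Bernstein's inequality and \eqref{flux} give $\|v(\cdot,z)\|_{L^q(\RR^k)}\lesssim\la^{-1/2}$. By \eqref{thick}, $v$ then satisfies \eqref{goal}.

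Suppose then that $j\leq k$, and write $x=(y,z)\in\RR^{k-1}\times\RR^{n-k}$. Let $\tilde b$ be the convolution of $b$ in $x$ with a nonnegative, even, compactly supported mollifier at scale $\Lambda^{1/2}$. Put $a=a_0+\tilde b$. Each $\prtl_\xi^\beta b$ is a $C^{1,\alpha}$ function of $x/\la$ with bounded norm, and $\sigma$ is chosen so that $(\Lambda^{1/2}/\la)^{1+\alpha}=\Lambda^{-1}$. Taylor's formula therefore gives $|\prtl_\xi^\beta(b-\tilde b)|\lesssim\Lambda^{-1}$, and
\begin{equation}\label{symbol}
d_\xi^2a\geq\tfrac12I,\qquad
|\prtl_x^\gamma\prtl_\xi^\beta a|\lesssim\begin{cases}
1,&\gamma=0,\ |\beta|\geq2,\\
\Lambda^{-1},&|\gamma|=1,\\
\Lambda^{-1-|\gamma|/2},&|\gamma|\geq2.
\end{cases}
\end{equation}
The operator $a^w$ is a bounded, norm continuous, self-adjoint perturbation of $a_0(D_x)$. So $D_t+a^w$ has a unitary propagator $U(t,s)$ on $L^2(\RR^d)$. For $z_0\in\RR^{n-k}$, define $\Gamma h(y)=(\chi_0(D)h)(y,z_0)$.

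\begin{proposition}\label{prop:strich}
There is $c_0>0$ such that, for every interval $J$ of length $c_0\Lambda$, every $s\in J$ and every $z_0$,
\[
\|\Gamma U(t,s)h\|_{L^q_{t,y}(J\times\RR^{k-1})}\lesssim A_q\|h\|.
\]
\end{proposition}

Assume this for the moment. By \eqref{schur} and \eqref{flux},
\[
\int_J\|(D_t+a^w)v(t)\|\,dt\lesssim\Lambda^{\frac12}\|F\|+\Lambda\cdot\Lambda^{-1}\sup_t\|v(t)\|\lesssim\la^{-\frac12}.
\]
Since $\chi_0(D_x)v=v$, Duhamel's formula and Minkowski's inequality give
\[
\|v(\cdot,\cdot,z_0)\|_{L^q(J\times\RR^{k-1})}\lesssim\la^{-\frac12}A_q.
\]
The range $|t|\leq r_0\la+1$ is covered by $O(\la^\sigma)$ such intervals. Summing in $\ell^q$ and using \eqref{thick} proves \eqref{goal}.

\section{General submanifolds}\label{sec:general}

Here we prove Proposition \ref{prop:strich}, which completes the proof of Theorem \ref{thm:general}.

For $Z=(x,\xi)\in\RR^{2d}$ let $\pi(Z)h(x')=e^{i\xi\cdot(x'-x)}h(x'-x)$. Let $\phi$ be the positive multiple of $e^{-|x|^2/2}$ with $\|\phi\|=(2\pi)^{-d/2}$. The wave packet transform
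\[
Th(Z)=\langle h,\pi(Z)\phi\rangle
\]
is an isometry from $L^2(\RR^d)$ into $L^2(\RR^{2d})$, and is continuous between the Schwartz spaces. Put $\omega(Z)=\langle Z\rangle^{-2d-1}$, so that $\omega\in L^1$ and $\omega*\omega\lesssim\omega$.

\begin{lemma}\label{lem:transport}
Let $a(t,Z)$, $0\leq t\leq1$, be real. Suppose its $Z$-derivatives are continuous in $(t,Z)$, and those of each order at least two are bounded. Let $\Phi_t$ be its Hamiltonian flow from time $0$ to time $t$. If $v\in C([0,1];L^2)$ solves $(D_t+a^w)v=0$, then
\[
|Tv(1)|\circ\Phi_1\leq|Tv(0)|+C\,\omega*|Tv(0)|,
\]
where $C$ depends only on $d$ and those bounds.
\end{lemma}

\begin{proof}
Let $Z(t)=(x(t),\xi(t))$ solve $\dot x=a_\xi$, $\dot\xi=-a_x$. Let $\mathcal R_t(W)$ be the remainder in the first order Taylor expansion of $a(t,Z(t)+W)$ at $W=0$. By translation covariance of the Weyl quantization and by direct differentiation,
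\begin{align*}
a^w\pi(Z)\phi&=\pi(Z)\big(a+a_x\cdot x'+a_\xi\cdot D_{x'}+\mathcal R_t^w\big)\phi,\\
D_t\,\pi(Z)\phi&=\pi(Z)\big(-\xi\cdot\dot x+\dot\xi\cdot x'-\dot x\cdot D_{x'}\big)\phi.
\end{align*}
Here $Z=Z(t)$, and $a,a_x,a_\xi$ on the right are evaluated at $(t,Z(t))$. The linear terms cancel in the sum. So if $\dot S=\xi\cdot\dot x-a$ and $\phi_t=e^{iS(t)}\pi(Z(t))\phi$, then
\[
(D_t+a^w)\phi_t=e^{iS(t)}\pi(Z(t))\mathcal R_t^w\phi.
\]
Every derivative of $\mathcal R_t$ is $O(\langle W\rangle^2)$, so $\mathcal R_t^w\phi$ stays in a bounded set of Schwartz functions \cite[Chapter 4]{Zw}. Thus $|T\pi(Z)\mathcal R_t^w\phi|\lesssim\omega(\cdot-Z)$. As $T$ is an isometry,
\[
\Big|\frac d{dt}\langle v(t),\phi_t\rangle\Big|=|\langle v(t),\pi(Z(t))\mathcal R_t^w\phi\rangle|\lesssim(\omega*|Tv(t)|)(Z(t)).
\]
The maps $\Phi_t$ preserve volume, and are uniformly bi-Lipschitz by Gronwall's inequality. Hence the uniformly bounded functions $F_t=|Tv(t)|\circ\Phi_t$ satisfy
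\[
F_t\leq F_0+C\int_0^t\omega*F_s\,ds.
\]
Iterating and using $\omega*\omega\lesssim\omega$ gives $F_1\leq F_0+\sum_{j\geq1}\frac{C^j}{j!}\,\omega*F_0$, with a larger $C$.
\end{proof}

We return to the symbol satisfying \eqref{symbol} and its propagator. In the next statement $x=(y,z)\in\RR^{d-l}\times\RR^l$ is any splitting with $1\leq l\leq d$, and $(\eta,\zeta)$ are the dual variables. If $l=d$, the variables $y,\eta$ are absent.

\begin{proposition}\label{prop:disp}
There is $c_0\in(0,1]$ such that, for $1\leq|t-s|\leq c_0\Lambda$ and $h_1,h_2\in L^2\cap L^1_zL^2_y$,
\[
|\langle U(t,s)h_1,h_2\rangle|\lesssim|t-s|^{-\frac l2}\|h_1\|_{L^1_zL^2_y}\|h_2\|_{L^1_zL^2_y}.
\]
\end{proposition}

\begin{proof}
By symmetry we may assume $R=t-s>0$. Dilate time by $R$ and space by $R^{1/2}$. This accounts for the factor $R^{-l/2}$, and leaves us to treat $U=U(1,0)$ for the symbol
\[
R\,a(s+Rt',R^{\frac12}x,R^{-\frac12}\xi),\qquad0\leq t'\leq1,
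\]
which we again call $a$. By \eqref{symbol} it satisfies the hypotheses of Lemma \ref{lem:transport} uniformly, and
\[
a_{\xi\xi}\geq\tfrac12I,\qquad|a_{x\xi}|+|a_{xx}|\lesssim c_0.
\]

Let $\Phi=\Phi_1$, and let $z^\pm(Z)$ be the $z$-component of $\Phi^{\pm1}(Z)$. Consider the linearized flow
\[
\dot X=a_{\xi x}X+a_{\xi\xi}\Xi,\qquad\dot\Xi=-a_{xx}X-a_{x\xi}\Xi,\qquad(X,\Xi)(0)=(0,\nu).
\]
Gronwall's inequality gives $|X|+|\Xi|\lesssim|\nu|$, and then $\Xi=\nu+O(c_0|\nu|)$. For small $c_0$, it follows that
\[
X(1)\cdot\nu=\int_0^1a_{\xi\xi}\nu\cdot\nu\,dt'+O(c_0|\nu|^2)\geq\tfrac14|\nu|^2.
\]
The backward flow satisfies the same bound with the sign reversed. Take $\nu$ in the $\zeta$ directions. We find that, for fixed $(y,z,\eta)$, the maps $\zeta\mapsto\pm z^\pm$ are strictly monotone, hence injective, with Jacobian determinant at least $4^{-l}$. Thus for any $N\geq0$,
\begin{equation}\label{twist}
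\int N(z^\pm(y,z,\eta,\zeta))\,d\zeta\leq4^l\int_{\RR^l}N.
\end{equation}

Write $\phi=\phi'(y)\phi''(z)$, and let $T'$ be the wave packet transform in $y$ alone. Then
\[
|Th(y,z,\eta,\zeta)|\leq H[h](y,z,\eta):=\int\phi''(z'-z)\,\big|T'(h(\cdot,z'))(y,\eta)\big|\,dz'.
\]
Set $H_1=H[h_1]+C\omega*H[h_1]$ and $H_2=H[h_2]$, with $C$ from Lemma \ref{lem:transport}. Both are independent of $\zeta$. Let $N_i(z)=\|H_i(\cdot,z,\cdot)\|_{L^2_{y,\eta}}$, which is finite, and positive unless $h_i=0$. Since $T'$ is an isometry and $\omega\in L^1$, Minkowski's inequality gives
\[
\|N_i\|_{L^1}\lesssim\|h_i\|_{L^1_zL^2_y}.
\]
We now apply Lemma \ref{lem:transport} and Cauchy--Schwarz, using that $\Phi$ preserves volume:
\[
|\langle Uh_1,h_2\rangle|^2\leq\Big(\int H_1\cdot(H_2\circ\Phi)\,dZ\Big)^2
\leq\int H_1^2\,\frac{N_2(z^+)}{N_1(z)}\,dZ\int H_2^2\,\frac{N_1(z^-)}{N_2(z)}\,dZ.
\]
In each factor integrate first in $\zeta$, using \eqref{twist}, and then in $(y,\eta)$ and $z$. Each is at most $4^l\|N_1\|_{L^1}\|N_2\|_{L^1}$.
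\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strich}]
Here again $y\in\RR^{k-1}$ and $z\in\RR^{n-k}$. The kernel of $\chi_0(D)$ is a Schwartz function. By Young's inequality, $\Gamma^*$ therefore maps $L^2_y$ to $L^2_x\cap L^1_zL^2_y$, and $L^1_y$ to $L^2_x\cap L^1_x$. Use unitarity when $|t-s|\leq1$, and Proposition \ref{prop:disp} with $l=n-k$ and $l=d$ otherwise. For $t,s\in J$ this gives
\[
\|\Gamma U(t,s)\Gamma^*\|_{L^2\to L^2}\lesssim\langle t-s\rangle^{-\frac{n-k}2},\qquad
\|\Gamma U(t,s)\Gamma^*\|_{L^1\to L^\infty}\lesssim\langle t-s\rangle^{-\frac{n-1}2}.
\]
By interpolation, the $L^{q'}\to L^q$ norm is $O(\langle t-s\rangle^{-\theta})$, where $\theta=\frac{n-1}2-\frac{k-1}q$.

By the $TT^*$ argument, it remains to show that convolution with $\langle t\rangle^{-\theta}$ maps $L^{q'}(J)$ to $L^q(J)$ with norm $O(A_q^2)$. If $k=n-1$ and $q=\frac{2n}{n-1}$, then $\theta=2/q<1$, and this is the Hardy--Littlewood--Sobolev inequality. In the other cases we use Young's inequality. Since $\theta-\frac2q=\frac{n-1}2-\frac{k+1}q$, the norm of $\langle t\rangle^{-\theta}$ in $L^{q/2}(-\Lambda,\Lambda)$ is $O(\Lambda^{\frac nq-\frac{n-1}2})$ if $k=n-1$ and $q<\frac{2n}{n-1}$. It is $O(\log\Lambda)$ if $(k,q)=(n-2,2)$, and $O(1)$ otherwise.
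\end{proof}

\section{Curved submanifolds}\label{sec:curved}

We turn to Theorem \ref{thm:curved}. As before, $\la$ is large and $f$ is a cluster with $\|f\|\lesssim1$, so that \eqref{cluster} holds. Fix a point of $P$ as the origin of a chart in which $P\subset\{x_n=0\}$. Let $N(y)$, $y\in\RR^{n-1}$, be the unit normal for which $\II<0$. It is of class $C^{1,\alpha}$. We pass to coordinates $(y,z)$, $z\in\RR$, through the local $C^1$ diffeomorphism
\[
\Psi(y,z)=(y,0)+(z+Kz^2)N(y).
\]
This preserves $H^1$ and the weak form of $\Delta_\g$. Since $\Psi$ is polynomial in $z$, both $\h=\Psi^*\g$ and $\prtl_z\h$ are H\"older continuous of order $\alpha$. On $z=0$ we have $\h_{in}=\delta_{in}$, and for $i,j<n$,
\[
\prtl_z\h_{ij}=\langle\nabla_{\prtl_i}N,\prtl_j\rangle_\g+\langle\prtl_i,\nabla_{\prtl_j}N\rangle_\g=-2\,\II(\prtl_i,\prtl_j).
\]
Also on $z=0$, the quantities $\prtl_z\h_{in}$, $i<n$, and $\prtl_z\h_{nn}-4K$ do not depend on $K$. So we can fix $K$ large enough that $\prtl_z\h(0)>0$, or equivalently $\prtl_z\h^{-1}(0)<0$.

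Let $\varrho=e^{\mu z}\sqrt{\det\h}$, with the constant $\mu$ chosen so that $\nu=\prtl_z\log\varrho(0)$ is small and positive. The $(n+1)\times(n+1)$ matrix $\mathcal A=\varrho\diag(\h^{-1},-1)$ then satisfies
\[
\prtl_z\mathcal A=\varrho\diag(\prtl_z\h^{-1}+\nu\h^{-1},-\nu)<0\qquad\text{at the origin}.
\]
Hence $\prtl_z\mathcal A$ is uniformly negative definite on a box $|y|,|z|\leq r_0$. Extend $\mathcal A$ to $|z|>r_0$ by its first order Taylor polynomials in $z$ at $z=\pm r_0$.

Let $\psi$ be a smooth cutoff supported inside the box and equal to $1$ near the origin. On $\Omega=\{|y|<r_0\la\}\times\RR$ set
\[
u=\la^{-\frac n2}(\psi f)(\cdot/\la),\qquad G=\mathcal A(\cdot/\la),\qquad G'=\prtl_zG.
\]
Then
\begin{equation}\label{Gprime}
\la^{-1}I\lesssim-G'\lesssim\la^{-1}I,\qquad|G'(y,z)-G'(y,z')|\lesssim\la^{-1-\alpha}|z-z'|^\alpha.
\end{equation}
For $v\in H^1(\Omega)$ write $\bv=(\prtl_1v,\dots,\prtl_nv,v)$, and define $Q(v,\varphi)=\langle G\bv,\bp\rangle$. Test the weak equation for $f$ against $e^{\mu z}\psi$ times a dilate of $\varphi$. Any term in which $\psi$ or $e^{\mu z}$ is differentiated is of lower order, so \eqref{cluster} gives
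\begin{equation}\label{weak}
\|\bu\|\lesssim1,\qquad|Q(u,\varphi)|\lesssim\la^{-1}\|\bp\|\quad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
After undoing the dilation, Theorem \ref{thm:curved} reduces to
\begin{equation}\label{curvedgoal}
\|u(\cdot,0)\|_{L^2_y}\lesssim\la^{-\frac13}.
\end{equation}

From here on, all frequencies and multipliers refer to $z$ alone. Write $m_s=m(D_z/s)$, and let $E_s$ be the projection onto frequencies $|\zeta|\leq s$. Set
\[
s_0=\la^{-\frac13},\qquad S=\sup_{s\geq s_0}s^{-1}\|E_s\bu\|^2<\infty.
\]
The linear growth of $G$ in $z$ is harmless. Its commutators below are bounded, and $G$ itself is only applied to functions that decay rapidly in $z$.

\begin{lemma}\label{lem:comm}
Let $m$ be real and smooth, with $m'$ supported in $[-2,2]$, and let $s\geq s_0$. Then
\begin{equation}\label{comm1}
\|[m_s,G]\bu\|\lesssim\la^{-1}s^{-\frac12}S^{\frac12}.
\end{equation}
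If moreover $m'=\vartheta^2$ with $\vartheta$ real and smooth, then
\begin{equation}\label{comm2}
\langle i[m_s,G]\bu,\bu\rangle=s^{-1}\langle G'\vartheta_s\bu,\vartheta_s\bu\rangle+O\big(\la^{-1}(\la s)^{-\alpha}S\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $G^r$ be the smooth truncation of $G$ to frequencies $|\zeta|\leq r$, by a real even cutoff equal to $1$ near $0$. By \eqref{Gprime}, $|G-G^r|+r^{-1}|G'-\prtl_zG^r|\lesssim(\la r)^{-1-\alpha}$. Write
\[
[m_s,G]=\sum_{r=s,2s,4s,\dots}C_r,\qquad C_s=[m_s,G^s],\quad C_r=[m_s,G^r-G^{r/2}]\ \ (r>s).
\]
The symbol of $m_s$ is constant on each half line $\pm\zeta\geq2s$, and the matrix in $C_r$ shifts frequencies by at most $r$. Hence $C_r=E_{3r}C_rE_{3r}$. Recall that $\|E_{3r}\bu\|^2\leq3rS$.

For $r>s$ we have $\|C_r\|\lesssim(\la r)^{-1-\alpha}$. As $\la s\geq1$, these terms sum to acceptable errors in both \eqref{comm1} and \eqref{comm2}.

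Let $\mathcal K$ be the inverse Fourier transform of $m'$, a Schwartz function. The kernel of $iC_s$ is
\[
\mathcal K(s(z-z'))\,\frac{G^s(y,z)-G^s(y,z')}{z-z'}.
\]
So $\|C_s\|\lesssim(\la s)^{-1}$, which completes the proof of \eqref{comm1}. The difference quotient equals $G'(y,z)+O(\la^{-1-\alpha}(|z-z'|+s^{-1})^\alpha)$. Also $\|[G',\vartheta_s]\|\lesssim\la^{-1}(\la s)^{-\alpha}$, by \eqref{Gprime} and Schur's test. Therefore
\[
\|iC_s-s^{-1}\vartheta_sG'\vartheta_s\|\lesssim(\la s)^{-1-\alpha}.
\]
Evaluating this quadratic form at $E_{3s}\bu$ gives \eqref{comm2}.
\end{proof}

Curvature enters through the next lemma, which says that little mass travels nearly parallel to $P$.

\begin{lemma}\label{lem:mass}
We have $S\lesssim1$.
\end{lemma}

\begin{proof}
Use \eqref{comm2} with $\vartheta=1$ on $[-1,1]$. By \eqref{weak},
\[
|\langle[m_s,G]\bu,\bu\rangle|=2|\im Q(u,m_su)|\lesssim\la^{-1}.
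\]
Since $-G'\gtrsim\la^{-1}I$, we get $s^{-1}\|E_s\bu\|^2\lesssim1+(\la s)^{-\alpha}S$. Taking the supremum over $s\geq s_0$ gives $S\lesssim1+\la^{-2\alpha/3}S$. The last term is absorbed when $\la$ is large.
\end{proof}

The second commutator measures the flux across $P$.

\begin{lemma}\label{lem:flux}
Let $m$ be real, smooth, and supported in $[\frac12,2]$ or in $[-2,-\frac12]$. For $s\geq s_0$, the function $v=m_su$ satisfies $\|v(\cdot,0)\|^2_{L^2_y}\lesssim(\la s)^{-1}$.
\end{lemma}

\begin{proof}
Take a real Schwartz function $\theta$ with $\theta(0)=1$ and $\widehat\theta$ supported in $[-\frac14,\frac14]$. Put
\[
\Theta(z)=\int_{-\infty}^{sz}\theta^2,\qquad\varphi=\Theta v,\qquad\tilde v=\theta(sz)v.
\]
Since $s\|v\|\leq2\|\prtl_zv\|$, Lemma \ref{lem:mass} gives $\|\bp\|\lesssim\|\bv\|\lesssim\min(1,s^{1/2})$. By \eqref{weak} and \eqref{comm1},
\[
|Q(v,\varphi)|=\big|Q(u,m_s\varphi)-\langle[m_s,G]\bu,\bp\rangle\big|\lesssim\la^{-1}(1+s^{-\frac12})\|\bp\|\lesssim\la^{-1}.
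\]
On the other hand, $\langle G\bv,\Theta\bv\rangle$ is real, so $\im Q(v,\varphi)=\im\int\Theta'\,(G\bv)_n\,\bar v$. With $\varrho_0(y)=\varrho(y/\la,0)\gtrsim1$, we have
\[
(G\bv)_n=\varrho_0\,\prtl_zv+O(\la^{-1}|z||\bv|),\qquad|z\Theta'(z)|\lesssim1.
\]
Therefore
\[
\im Q(v,\varphi)=s\langle\varrho_0D_z\tilde v,\tilde v\rangle+O(\la^{-1}).
\]
The frequencies of $\tilde v$ have one sign and satisfy $\frac s4\leq|\zeta|\leq\frac{9s}4$. It follows that $s^2\|\tilde v\|^2\lesssim\la^{-1}$. Bernstein's inequality now gives
\[
\|v(\cdot,0)\|^2=\|\tilde v(\cdot,0)\|^2\lesssim s\|\tilde v\|^2\lesssim(\la s)^{-1}.\qedhere
\]
\end{proof}

To finish, take a Littlewood--Paley decomposition in $z$,
\[
u=u_0+\sum_\pm\sum_{s=2s_0,4s_0,\dots}m^\pm_su,
\]
where $u_0$ has frequencies $|\zeta|\leq2s_0$ and $m^\pm$ are as in Lemma \ref{lem:flux}. The series converges in $H^1$, so we may take traces term by term. By Bernstein's inequality and Lemma \ref{lem:mass}, $\|u_0(\cdot,0)\|^2\lesssim s_0\|E_{2s_0}u\|^2\lesssim s_0^2$. Together with Lemma \ref{lem:flux}, this gives
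\[
\|u(\cdot,0)\|\lesssim s_0+(\la s_0)^{-\frac12}=2\la^{-\frac13}.
\]
This is \eqref{curvedgoal}, and Theorem \ref{thm:curved} follows.

\begin{thebibliography}{Tac2}

\bibitem[Bl]{Bl} M. D. Blair, \emph{$L^q$ bounds on restrictions of spectral clusters to submanifolds for low regularity metrics}, Anal. PDE \textbf{6} (2013), 1263--1288; arXiv:1202.6385.

\bibitem[BGT]{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Restrictions of the Laplace--Beltrami eigenfunctions to submanifolds}, Duke Math. J. \textbf{138} (2007), 445--486.

\bibitem[CNR]{CNR} E. Cordero, F. Nicola and L. Rodino, \emph{Time-frequency analysis of Fourier integral operators}, Commun. Pure Appl. Anal. \textbf{9} (2010), 1--21.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[HT]{HT} A. Hassell and M. Tacy, \emph{Semiclassical $L^p$ estimates of quasimodes on curved hypersurfaces}, J. Geom. Anal. \textbf{22} (2012), 74--89.

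\bibitem[Hu]{Hu} R. Hu, \emph{$L^p$ norm estimates of eigenfunctions restricted to submanifolds}, Forum Math. \textbf{21} (2009), 1021--1052.

\bibitem[JL]{JL} D. Jerison and G. Lebeau, \emph{Nodal sets of sums of eigenfunctions}, in Harmonic analysis and partial differential equations, Univ. Chicago Press, 1999, 223--239.

\bibitem[KKI]{KKI} K. Kato, M. Kobayashi and S. Ito, \emph{Estimates on modulation spaces for Schr\"odinger evolution operators with quadratic and sub-quadratic potentials}, J. Funct. Anal. \textbf{266} (2014), 733--753.

\bibitem[KT]{KT} H. Koch and D. Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. \textbf{58} (2005), 217--284.

\bibitem[KTZ]{KTZ} H. Koch, D. Tataru and M. Zworski, \emph{Semiclassical $L^p$ estimates}, Ann. Henri Poincar\'e \textbf{8} (2007), 885--916.

\bibitem[Sm1]{Sm1} H. F. Smith, \emph{Spectral cluster estimates for $C^{1,1}$ metrics}, Amer. J. Math. \textbf{128} (2006), 1069--1103.

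\bibitem[Sm2]{Sm2} H. F. Smith, \emph{Sharp $L^2\to L^q$ bounds on spectral projectors for low regularity metrics}, Math. Res. Lett. \textbf{13} (2006), 967--974.

\bibitem[SS1]{SS1} H. F. Smith and C. D. Sogge, \emph{On Strichartz and eigenfunction estimates for low regularity metrics}, Math. Res. Lett. \textbf{1} (1994), 729--737.

\bibitem[SS2]{SS2} H. F. Smith and C. D. Sogge, \emph{On the $L^p$ norm of spectral clusters for compact manifolds with boundary}, Acta Math. \textbf{198} (2007), 107--153.

\bibitem[So]{So} C. D. Sogge, \emph{Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}, J. Funct. Anal. \textbf{77} (1988), 123--138.

\bibitem[St]{St} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton Univ. Press, 1993.

\bibitem[Tac1]{Tac1} M. Tacy, \emph{Semiclassical $L^p$ estimates of quasimodes on submanifolds}, Comm. Partial Differential Equations \textbf{35} (2010), 1538--1562.

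\bibitem[Tac2]{Tac2} M. Tacy, \emph{The quantisation of normal velocity does not concentrate on hypersurfaces}, arXiv:1403.6575.

\bibitem[Tat1]{Tat1} D. Tataru, \emph{On the regularity of boundary traces for the wave equation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{26} (1998), 185--206.

\bibitem[Tat2]{Tat2} D. Tataru, \emph{Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients III}, J. Amer. Math. Soc. \textbf{15} (2002), 419--442.

\bibitem[WZ]{WZ} X. Wang and C. Zhang, \emph{Endpoint eigenfunction restriction estimates in codimension two}, arXiv:2609.18290.

\bibitem[Zw]{Zw} M. Zworski, \emph{Semiclassical analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
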